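\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]
\newtheorem{case}{Case}[section]

\begin{document}
\title{\bf Zhan's conjecture on bound vertices holds for all cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex of a path $P$ is $P$-bound if it has no neighbor outside $P$. Motivated by Thomassen's chord conjecture, Zhan conjectured that a longest path between two given vertices of a $k$-connected graph has $k-1$ internal bound vertices. For cubic graphs, Li and Liu proved this when $k=2$, and when $k=3$ and the two vertices are adjacent. We prove that in a $2$-connected cubic graph, every longest path between two given vertices has two disjoint chords, and hence two internal bound vertices. This settles Zhan's conjecture for all cubic graphs, and the number of chords is best possible for arbitrarily long paths. We also obtain two internal bound vertices when the path must pass through a prescribed vertex, which improves a theorem of Wu and Zhang. Finally, we prove that every longest cycle in a $2$-connected cubic graph other than $K_4$ has at least three chords. The Petersen graph attains this bound.
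\end{abstract}

\section{Introduction}

Our graphs are finite, and they are simple unless we call them multigraphs. Let $K$ be a subgraph of a graph $G$. For $S\subseteq V(K)$, we write $N_K(S)$ for the set of vertices joined to a vertex of $S$ by an edge of $K$, and $K[S]$ for the subgraph of $K$ induced by $S$. If $H$ is a component of $G-V(K)$, then $N(H)$ is the set of vertices of $K$ with a neighbor in $H$. A \emph{path through $H$} is a path of length at least two with both ends in $N(H)$ and all internal vertices in $H$. A \emph{linear forest} is a disjoint union of paths.

An $(x,y)$-path is a path with ends $x$ and $y$, and $P[u,v]$ denotes the subpath of $P$ from $u$ to $v$. A \emph{chord} of a cycle $C$ is an edge not in $C$ with both ends on $C$. A \emph{chord} of an $(x,y)$-path $P$ is an edge not in $P$, \emph{other than $xy$}, with both ends on $P$. Two chords are \emph{disjoint} if they have no common end.

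The following conjecture dates from 1976 and is still open.

\begin{conjecture}[Thomassen, see \cite{AG}]\label{conj-T}
In a $3$-connected graph, no longest cycle is chordless.
\end{conjecture}

Partial results can be found in \cite{Birmele,Harvey,T97,T18,Zhang}. Thomassen proved the conjecture for cubic graphs \cite{T97}, and later weakened the connectivity assumption in this case.

\begin{theorem}[Thomassen \cite{T18}]\label{thm-T}
In a $2$-connected cubic graph, no longest cycle is chordless.
\end{theorem}

A vertex of a path $P$ is \emph{$P$-bound} if it has no neighbor outside $P$. Thus an internal vertex of degree $3$ is $P$-bound exactly when it is an end of a chord. Zhan proposed the following strengthening of Conjecture~\ref{conj-T}.

\begin{conjecture}[Zhan \cite{Zhan}]\label{conj-Z}
Let $k\ge2$. For distinct vertices $x,y$ of a $k$-connected graph, every longest $(x,y)$-path $P$ has at least $k-1$ internal $P$-bound vertices.
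\end{conjecture}

Du and Zhan \cite{DZ} recently disproved the case $k=2$ with graphs that have vertices of degree $2$. They posed a revised conjecture in which $k\ge3$ and the bound vertices need not be internal. For cubic graphs, the following was known.

\begin{theorem}[Li and Liu \cite{LL}]\label{thm-LL}
Let $P$ be a longest $(x,y)$-path in a $2$-connected cubic graph $G$. Then $P$ has an internal $P$-bound vertex. If $G$ is $3$-connected and $xy\in E(G)$, then $P$ has two such vertices.
\end{theorem}

Li and Liu deduced that longest cycles in $3$-connected cubic graphs have at least two chords. Wu and Zhang \cite{WZ} extended the first assertion of Theorem~\ref{thm-LL} to paths that are longest among the $(x,y)$-paths containing one prescribed vertex.

Our first result removes both extra hypotheses from the second assertion of Theorem~\ref{thm-LL} and strengthens its conclusion.

\begin{theorem}\label{thm-main}
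Let $x,y$ be distinct vertices of a $2$-connected cubic graph. Then every longest $(x,y)$-path $P$ has two disjoint chords. In particular, $P$ has at least two internal $P$-bound vertices.
\end{theorem}

A cubic graph has connectivity at most $3$, so we obtain the following.

\begin{corollary}
Conjecture~\ref{conj-Z}, and hence also its revised version, holds for all cubic graphs.
\end{corollary}

We prove Theorem~\ref{thm-main} in a more general form. Parts (i) and (ii) below each improve the theorem of Wu and Zhang, and Theorem~\ref{thm-main} is a special case of part (iii).

\begin{theorem}\label{thm-path}
Let $G$ be a $2$-connected graph with minimum degree at least $3$, let $x,y$ be distinct vertices, and let $Z\subseteq V(G)\setminus\{x,y\}$. Let $P$ be longest among the $(x,y)$-paths containing $Z$, and suppose that every internal vertex of $P$ has degree $3$ in $G$.
\begin{itemize}
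\item[\rm(i)] If $|Z|\le2$, then $P$ has a chord.
\item[\rm(ii)] If $|Z|\le1$, then $P$ has a chord not incident with $x$ and a chord not incident with $y$ (possibly the same one). In particular, $P$ has at least two internal $P$-bound vertices.
\item[\rm(iii)] If $Z=\emptyset$, then $P$ has two disjoint chords.
\end{itemize}
\end{theorem}

The minimum degree condition cannot be dropped: in the examples of Du and Zhan \cite{DZ}, the longest path is chordless and all its internal vertices have degree $3$.

Our last result improves Theorem~\ref{thm-T} and the two-chord bound of Li and Liu.

\begin{theorem}\label{thm-cycle}
Every longest cycle in a $2$-connected cubic graph other than $K_4$ has at least three chords.
\end{theorem}

The bounds in Theorems~\ref{thm-main} and~\ref{thm-cycle} are attained. Longest cycles in $K_{3,3}$ and in the Petersen graph have exactly three chords. A longest path between two vertices of $K_4$, or between two nonadjacent vertices of $K_{3,3}$, has exactly two internal bound vertices.

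There are also arbitrarily long examples with exactly two chords. To \emph{link} two vertices, add a copy of $K_4$ minus an edge and match them to its two vertices of degree $2$. For $m\ge1$, take disjoint paths $a_0\dots a_m$ and $b_0\dots b_m$, link $a_i$ and $b_i$ for every $i$, link $a_m$ and $b_m$ a second time, and add the edge $a_0b_0$. This graph is cubic and $2$-connected. An $(a_0,b_0)$-path uses both or neither of the edges of each cut $\{a_ia_{i+1},b_ib_{i+1}\}$. So a longest one runs from $a_0$ to $a_m$, visits the four vertices of one link, and returns from $b_m$ to $b_0$. It has exactly two chords and four internal bound vertices. We have not been able to decide whether, in $3$-connected cubic graphs, the number of chords must grow with the length of the path.

Our proofs follow Thomassen's strategy \cite{T97,T18}: contract the outside components into an independent set obtained from the cycle-plus-triangles theorem, replace components with two neighbors by edges, and find a second cycle by parity. From \cite{LL} we take the contraction of components into $x$ and $y$, and the exemption of one segment from the parity argument. Prescribed vertices are protected by the choice of a color class, as in \cite{WZ}. There are two new ingredients. We show that a second cycle which gains no length must involve two exceptional vertices. We also show that such a cycle seals off part of the independent set, so that the rest can be chosen again under further constraints.

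Section~\ref{sec-prelim} contains the tools common to both proofs. We prove Theorem~\ref{thm-path} in Section~\ref{sec-path} and Theorem~\ref{thm-cycle} in Section~\ref{sec-cycle}.

\section{Preliminaries}\label{sec-prelim}

We use two published theorems. The first is the cycle-plus-triangles theorem.

\begin{theorem}[Fleischner and Stiebitz \cite{FS}]\label{thm-FS}
A $4$-regular graph whose edge set decomposes into a Hamilton cycle and pairwise vertex-disjoint triangles is $3$-colorable.
\end{theorem}

\begin{lemma}\label{lem-IT}
Let $J$ be a linear forest whose vertex set is partitioned into classes of size at least $3$, and let $F$ be a set of at most two vertices. Then $J$ has an independent set that avoids $F$ and has exactly one vertex in each class.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem-IT}]
We may assume that $J$ is nonempty. Select a triple from each class. Let $J'$ be the subgraph of $J$ induced by the selected vertices, with the edges inside triples deleted. Join the components of $J'$ into one cycle by paths with six new internal vertices each. Split the six vertices of each such path into two triples according to the parity of their positions.

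No two vertices of a triple are consecutive on the cycle. Put a triangle on every triple and apply Theorem~\ref{thm-FS}. Each color class meets every triple once, and its vertices in $J$ are independent in $J$. One of the three color classes avoids $F$.
\end{proof}

The second theorem extends the parity theorem that Thomason \cite{Thomason} obtained by the lollipop method.

\begin{theorem}[Cameron and Thomassen \cite{CT}]\label{thm-CT}
Let $e$ be an edge of a graph that has a vertex of odd degree. Then the number of cycles containing $e$ and all vertices of odd degree is even.
\end{theorem}

Theorem~\ref{thm-CT} also holds for loopless multigraphs, as one sees by subdividing every edge. The next lemma controls the vertices that a second cycle can miss.

\begin{lemma}\label{lem-count}
Let $C$ be a Hamilton cycle of a multigraph, and let $B$ be a nonempty proper subset of $V(C)$. Let $C'$ be a cycle that contains $N_C(B)\setminus B$ and has the same edges with both ends in $B$ as $C$ has. Suppose that $C'$ misses $r$ vertices of $B$, and that $\rho$ edges of $E(C')\setminus E(C)$ have no end in $B$. Then $\rho\ge r$. If $\rho=0$, then $C'$ is a Hamilton cycle containing $C-B$.
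\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem-count}]
Let $\varepsilon$ be the number of edges of $C$ with both ends in $B$. Then $C-B$ consists of $|B|-\varepsilon$ paths. Delete from $C'$ the vertices in $B$ and the $\rho$ edges in the statement. This removes $|B|-r$ vertices and $2(|B|-r)-\varepsilon+\rho$ edges. What remains is a subforest of $C-B$, so it has $|B|-r-\varepsilon+\rho$ components. It contains the ends of every path of $C-B$, and therefore $\rho\ge r$.

If $\rho=0$, then $r=0$ and each path of $C-B$ contains exactly one component of the subforest. This component contains the ends of the path, so it is the whole path.
\end{proof}

We now describe the auxiliary multigraphs used in both proofs. A \emph{frame} consists of a loopless multigraph $M$, a Hamilton cycle $C$ of $M$ of length at least $3$, and a nonempty set $A$ of vertices, called \emph{hubs}, with the following properties.
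\begin{itemize}
\item[(F1)] At most one edge of $C$ joins two hubs. If there is one, it is the \emph{fixed edge}.
\item[(F2)] Each vertex $v\notin A$ is incident with exactly one edge $e_v\notin E(C)$, and every edge outside $C$ is of this form. We call $e_v$ a \emph{spoke} if its other end is a hub, and a \emph{rung} otherwise.
\item[(F3)] Each spoke is labelled \emph{ordinary} or \emph{flat}, and no flat spoke is parallel to an edge of $C$.
\end{itemize}
A hub is \emph{special} if it is incident with a flat spoke. A \emph{tour} is a cycle of $M$ that contains all non-hubs, and contains the fixed edge if there is one. The frame is \emph{rigid} if no tour contains a rung and no tour has exactly one ordinary spoke at any hub. In our applications, a tour violating rigidity will give a longer path or cycle in the original graph, whereas a flat spoke need not add any length.

A hub is \emph{active} in a tour $C'$ if it is incident with a spoke of $C'$. We write $D(C')$ for the set of hubs incident with two spokes of $C'$.

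\begin{observation}\label{obs-tour}
The following hold in a rigid frame.
\begin{itemize}
\item[\rm(1)] There is a tour other than $C$. If there is no fixed edge, this tour can be chosen to contain any given edge of $C$.
\item[\rm(2)] Every ordinary spoke of a tour $C'$ ends in $D(C')$.
\item[\rm(3)] Let $C'$ be a tour, let $a$ be a hub, and let $av\in E(C)\setminus E(C')$. Then $v$ is not a hub and $e_v$ is a spoke of $C'$. This applies to both edges of $C$ at a vertex of $D(C')$, and to at least one edge of $C$ at any active hub.
\end{itemize}
\end{observation}

\begin{proof}[\bf Proof of Observation~\ref{obs-tour}]
Non-hubs exist by (F1) and have degree $3$, so (1) follows from Theorem~\ref{thm-CT}. Statement (2) follows from rigidity. In (3), the edge $av$ is not fixed, so $v\notin A$. Since $C'$ contains $v$, it contains $e_v$, which cannot be a rung.
\end{proof}

Call a nonempty set $B$ of hubs \emph{closed} if it contains at most one special hub and, with at most one exception, every $v\in N_C(B)$ is a non-hub whose edge $e_v$ ends in $B$.

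\begin{lemma}\label{lem-closed}
A rigid frame has no closed set, and in each of its tours other than $C$ at least two special hubs are active.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem-closed}]
We first show the following.
\begin{itemize}
\item[$(*)$] If at most one special hub is active in a tour $C'\ne C$, then the set $B'$ of active hubs is closed.
\end{itemize}
Since $C'\ne C$ and $C'$ has no rung, $B'$ is nonempty. Each non-special hub in $B'$ lies in $D(C')$. By Observation~\ref{obs-tour}(3), for all but at most one $v\in N_C(B')$ the edge $e_v$ exists and is a spoke of $C'$. Such a spoke ends in $B'$. This proves $(*)$.

It remains to show that there is no closed set. Suppose that $B$ is a closed set of minimum size. If $B=\{a\}$, then some spoke is parallel to an edge of $C$ at $a$. This spoke is ordinary by (F3). Exchanging the two parallel edges gives a tour that contradicts rigidity. Hence $|B|\ge2$.

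The set $B$ is independent in $C$, since two adjacent vertices of $B$ would be two exceptions. So $C-B$ has at least two components. Choose one of them, $S$, so that it contains the exceptional vertex if there is one. Let $L$ be the path formed by $S$ and the two edges of $C$ leaving $S$. Its ends are distinct vertices of $B$.

Put $U=N_C(B)\setminus V(S)$, and let $M'$ consist of $C$ and the spokes $e_v$ with $v\in U$. All these spokes end in $B$. The set $U$ is nonempty, its vertices have degree $3$ in $M'$, and the vertices of $S$ have degree $2$ in $M'$. Applying Theorem~\ref{thm-CT} to an edge of $L$, we obtain a cycle $C'\ne C$ of $M'$ containing $L$ and $U$. By Lemma~\ref{lem-count} with $\rho=0$, it is a Hamilton cycle containing $C-B$. If the fixed edge has an end in $B$, then its other end is the exceptional vertex, so it lies in $L$. Thus $C'$ is a tour.

The set $B'$ of hubs active in $C'$ is contained in $B$, and so it is closed by $(*)$. Some end $a$ of $L$ is not special. Since $C'$ contains $L$, it has at most one spoke at $a$, and by rigidity it has none. Therefore $B'\subseteq B\setminus\{a\}$, contrary to the choice of $B$.
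\end{proof}

Finally, we record a standard fact; compare \cite{T18,LL}.

\begin{observation}\label{obs-thin}
Let $K$ be a path or cycle in a $2$-connected graph $G$ with minimum degree at least $3$, and let $H$ be a component of $G-V(K)$ with $N(H)=\{a,b\}$. Then some $(a,b)$-path through $H$ has at least two internal vertices.
\end{observation}

\begin{proof}[\bf Proof of Observation~\ref{obs-thin}]
The degree condition gives $|V(H)|\ge2$. As $G$ has no cutvertex, at least two vertices of $H$ have a neighbor in $\{a,b\}$. Hence $a$ and $b$ have distinct neighbors in $H$, and we join these inside $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm-path}}\label{sec-path}

Write $P=xv_1\dots v_ny$. We have $n\ge1$ because $G$ is $2$-connected. If $n=1$, then $v_1$ has a neighbor in a component $H$ of $G-V(P)$. The set $N(H)$ also contains $x$ or $y$, so an edge of $P$ can be replaced by a path through $H$, a contradiction. Hence $n\ge2$.

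Every internal vertex is incident with exactly one edge outside $P$, which we call its \emph{third edge}. Consequently, a chord with two internal ends is disjoint from all other chords, and a chord at $x$ is disjoint from a chord at $y$. So the first assertion of (ii) implies the second. Moreover, once (ii) is known, (iii) can fail only if $P$ has exactly one chord and both its ends are internal. By the symmetry between $x$ and $y$, it therefore suffices to obtain a contradiction in each of the following situations.
\begin{itemize}
\item[(a)] $|Z|\le2$ and $P$ has no chord. Put $W=\emptyset$.
\item[(b)] $|Z|\le1$ and every chord is incident with $x$. Put $w=x$ and $W=\{w\}$.
\item[(c)] $Z=\emptyset$ and $P$ has exactly one chord, both of whose ends are internal. Let $w$ be one of them and put $W=\{w\}$.
\end{itemize}
We treat these together. In each of them every chord has an end in $W$, and the set
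\[
F=Z\cup N_P(W)
\]
has at most two elements.

We sort the components $H$ of $G-V(P)$ into four types. Call $H$ \emph{left} if $x\in N(H)$ and either $v_2\notin N(H)$ or $|N(H)|=2$. Call $H$ \emph{right} if it is not left, $y\in N(H)$, and either $v_{n-1}\notin N(H)$ or $|N(H)|=2$. Any other component is \emph{thin} if $|N(H)|=2$ and \emph{thick} if $|N(H)|\ge3$. Both neighbors of a thin component are internal vertices of $P$.

The sets $N(H)$ with $H$ thick are called \emph{classes}, and $X$ denotes their union. By definition,
\begin{equation}\label{eq-ends}
\text{a class containing $x$ contains $v_2$, and a class containing $y$ contains $v_{n-1}$.}
\end{equation}
An internal vertex lies in at most one class, so \eqref{eq-ends} shows that the classes are pairwise disjoint. A \emph{transversal} is a set $T\subseteq X\setminus F$ that is independent in $P$ and has exactly one vertex in each class.

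Given a transversal $T$, we construct a frame $M(T)$. The set $T\cup W$ is independent in $P$. Put
\[
s=\begin{cases}v_1&\text{if }v_1\in T\cup W,\\ x&\text{otherwise,}\end{cases}
\qquad
t=\begin{cases}v_n&\text{if }v_n\in T\cup W,\\ y&\text{otherwise.}\end{cases}
\]
The set of hubs is $A=T\cup W\cup\{s,t\}$. It lies on $P[s,t]$ and, since $n\ge2$, it is independent in $P[s,t]$ and $s\ne t$. The cycle $C$ consists of $P[s,t]$ and a new edge $st$, which is the fixed edge. Each non-hub $v$ of $C$ is an internal vertex of $P$, and we define $e_v$ according to its third edge.
\begin{itemize}
\item If the third edge is a chord, then it is $vw$, and we take it as a flat spoke.
\item If it enters a thick component $H$, then $e_v$ is an ordinary spoke to the vertex of $T\cap N(H)$.
\item If it enters a thin component $H$, then $e_v$ is a rung joining the two vertices of $N(H)$. Neither of them is a hub, and we add one rung for $H$.
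\item If it enters a left component, then $e_v$ is a spoke to $s$. It is flat if $s=v_1$ and $v\ne v_2$, and ordinary otherwise.
\item If it enters a right component, then $e_v$ is a spoke to $t$. It is flat if $t=v_n$ and $v\ne v_{n-1}$, and ordinary otherwise.
\end{itemize}
Properties (F1)--(F3) hold, and
\begin{equation}\label{eq-special}
\text{every special hub of $M(T)$ lies in $W\cup(T\cap\{v_1,v_n\})$.}
\end{equation}

\begin{claim}\label{cl-rigid}
The frame $M(T)$ is rigid.
\end{claim}

Let $C'$ be a tour that misses $r$ hubs, contains $\rho$ rungs, and has exactly one ordinary spoke at $m$ hubs. Start with the $(x,y)$-path $P[x,s]\cup(C'-st)\cup P[t,y]$, which has $|V(P)|-r$ vertices, and make the following replacements.
\begin{itemize}
\item Replace each rung by a path through its thin component. By Observation~\ref{obs-thin}, we can gain at least two vertices.
\item Let $H$ be thick, with $T\cap N(H)=\{a\}$. If $C'$ has exactly one spoke arising from $H$, replace it by a path through $H$, which gains at least one vertex. If it has two, say $va$ and $av'$, replace $vav'$ by a $(v,v')$-path through $H$. This does not decrease the number of vertices.
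\item At most one spoke $sv$ of $C'$ arises from a left component $H$. If there is one, replace the initial part from $x$ to $v$ by a longest $(x,v)$-path through $H$. If $s=x$, this gains at least one vertex. If $s=v_1$, it removes $v_1$ and adds at least one vertex. If $s=v_1$ and $v=v_2$, then $|N(H)|=2$, so it adds at least two. Thus the net gain is nonnegative, and it is positive when the spoke is ordinary. Treat right components in the same way.
\end{itemize}
No component is used twice, and the remaining spokes are edges of $G$. So we obtain an $(x,y)$-path $P'$ of $G$. It contains $V(P)\setminus(T\cup W)$, and hence $Z$. Lemma~\ref{lem-count} with $B=A$ gives $\rho\ge r$, so
\[
|V(P)|\ge |V(P')|\ge |V(P)|-r+2\rho+m\ge |V(P)|+\rho+m.
\]
Therefore $\rho=m=0$. This proves Claim~\ref{cl-rigid}.

\medskip
It remains to choose $T$. Call a set $R\subseteq X\setminus(F\cup\{x,v_1,v_n,y\})$ \emph{sealed} if it is independent in $P$, it has at most one vertex in each class, and every vertex of $N_P(R)\cap X$ lies in a class that meets $R$. The empty set is sealed. Fix a maximal sealed set $R$, and let $Y$ be the union of the classes disjoint from $R$.

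From now on we consider only transversals that contain $R$. No edge of $P$ joins $R$ to $Y$. Hence Lemma~\ref{lem-IT}, applied to $P[Y]$, gives the following.
\begin{itemize}
\item[$(\dagger)$] If $S\subseteq\{v_1,v_n\}$ and $|(F\cup S)\cap Y|\le2$, then some transversal $T\supseteq R$ avoids $S$.
\end{itemize}
In particular, taking $S=\emptyset$ shows that a transversal containing $R$ exists.

\begin{claim}\label{cl-sealed}
Let $T\supseteq R$ be a transversal and let $C'$ be a tour of $M(T)$. Then $D(C')\subseteq R$, and $C'$ contains no spoke $e_v$ with $v\in Y$.
\end{claim}

Put $D=D(C')$. The tour has at most one spoke at each of $s$ and $t$. A vertex of $W\setminus\{s,t\}$ is incident with only one spoke. Hence $D\subseteq T\setminus\{s,t\}$, and so $D$ avoids $F\cup\{x,v_1,v_n,y\}$.

If $v\in X$ and $e_v$ is a spoke of $C'$, then $e_v$ is ordinary and ends in the class of $v$. By Observation~\ref{obs-tour}(2), this class meets $D$. By Observation~\ref{obs-tour}(3), this applies to every $v\in N_P(D)\cap X$. Thus the subset $R\cup D$ of $T$ is sealed, and $D\subseteq R$ by maximality. Since a class that meets $D$ is disjoint from $Y$, the second assertion follows too. This proves Claim~\ref{cl-sealed}.

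\medskip
Claim~\ref{cl-sealed} and Observation~\ref{obs-tour}(3) show that
\begin{equation}\label{eq-source}
\text{each hub active in $C'$ has a neighbor $v\notin Y$ on $P[s,t]$ with $e_v\in E(C')$.}
\end{equation}
By Observation~\ref{obs-tour}(1), Lemma~\ref{lem-closed} and \eqref{eq-special}, for every transversal $T\supseteq R$,
\begin{equation}\label{eq-two}
\text{$M(T)$ has a tour in which two vertices of $W\cup(T\cap\{v_1,v_n\})$ are active.}
\end{equation}
We now distinguish two cases.

\begin{case}
$N_P(W)\subseteq Y$. This includes situation (a).
\end{case}

By \eqref{eq-source}, no vertex of $W$ is ever active. So \eqref{eq-two} shows that every transversal $T\supseteq R$ contains both $v_1$ and $v_n$, and that these two vertices are active in some tour. In particular, $v_1,v_n\in T\setminus R\subseteq Y$.

Since $s=v_1$ and $t=v_n$, statement \eqref{eq-source} gives $v_2,v_{n-1}\notin Y$. Then $x,y\notin Y$ by \eqref{eq-ends}. Hence $v_1$ and $v_n$ are isolated in $P[Y]$, and $P[Y]+v_1v_n$ is a linear forest. Apply Lemma~\ref{lem-IT} to this forest and the set $F\cap Y$, and add $R$ to the resulting independent set. We obtain a transversal containing $R$ and at most one of $v_1,v_n$, a contradiction.

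\begin{case}
$W=\{w\}$, and $w$ has a neighbor $u\notin Y$ on $P$.
\end{case}

As $u\in F$, we have $|F\cap Y|\le1$. By \eqref{eq-two}, no transversal containing $R$ avoids both $v_1$ and $v_n$. So $(\dagger)$ implies that $|F\cap Y|=1$ and $v_1,v_n\in Y$. In situation (b) we would have $v_1=u\notin Y$. Hence we are in situation (c), and $u$ is the only neighbor of $w$ on $P$ that is outside $Y$. Also $w\notin\{v_1,v_n\}$, because $w\notin X$.

By $(\dagger)$, there are transversals $T_1,T_2\supseteq R$ with $v_1\notin T_1$ and $v_n\notin T_2$. Thus $s=x$ in $M(T_1)$ and $t=y$ in $M(T_2)$. By \eqref{eq-two}, each $M(T_i)$ has a tour $C_i$ in which $w$ is active. Put
\[
D=D(C_1)\cap D(C_2)\qquad\text{and}\qquad B=D\cup\{w\}.
\]
We show that $B$ is closed in $M(T_1)$. Since $D\subseteq R$, the only special hub in $B$ is $w$.

Let $v\in N_P(D)\cup\{u\}$. By Observation~\ref{obs-tour}(3) and \eqref{eq-source}, $v$ is a non-hub in both frames, and both tours use the spoke at $v$. The third edge of $v$ does not enter a left component, since $C_1$ would then have exactly one ordinary spoke at $x$. The same argument with $C_2$ and $y$ shows that it does not enter a right component. So either the third edge is the chord $vw$, or $v\in X$.

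If $v\in X$, then for $i=1,2$ the spoke at $v$ in $M(T_i)$ ends in $D(C_i)\subseteq R$. As $R$ has at most one vertex in the class of $v$, the two spokes have the same end, which lies in $D$. In either event, the spoke at $v$ in $M(T_1)$ ends in $B$.

Thus $B$ is closed, the only possible exception being the neighbor of $w$ on $P$ other than $u$. This contradicts Lemma~\ref{lem-closed} and completes the proof of Theorem~\ref{thm-path}.\hfill$\Box$

\section{Proof of Theorem~\ref{thm-cycle}}\label{sec-cycle}

Suppose that $G\ne K_4$ is a $2$-connected cubic graph with a longest cycle $C$ that has at most two chords. Deleting an edge from $C$ leaves a longest path between the ends of that edge. So by Theorem~\ref{thm-main}, $C$ has exactly two chords $xx'$ and $ww'$, and they are disjoint. If each of $x,x'$ were adjacent on $C$ to each of $w,w'$, then $C$ would have length $4$ and $G$ would be $K_4$. We may therefore assume that $x$ and $w$ are not adjacent on $C$.

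Call a component $H$ of $G-V(C)$ \emph{thin} if $|N(H)|=2$ and \emph{thick} otherwise. The sets $N(H)$ with $H$ thick are pairwise disjoint. We again call them \emph{classes} and denote their union by $X$. Note that $x,w\notin X$. In this section, a \emph{transversal} is a set $T\subseteq X$ that is independent in $C$, has exactly one vertex in each class, avoids $N_C(\{w\})$, and contains at most one vertex of $N_C(\{x\})$.

Transversals exist. Indeed, deleting $w$ and $x$ from $C$ and joining the two neighbors of $x$ on $C$ gives a path. We apply Lemma~\ref{lem-IT} to the subgraph of this path induced by $X$, avoiding $N_C(\{w\})$.

For a transversal $T$, define a frame $M(T)$ on $C$ with hubs $T\cup\{x,w\}$ as follows. The two chords are flat spokes. Each thin component $H$ gives a rung joining the two vertices of $N(H)$. For each thick component $H$, every vertex of $N(H)\setminus T$ is joined to the vertex of $T\cap N(H)$ by an ordinary spoke. The special hubs are $x$ and $w$, and each of them is incident with just one spoke.

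Consider a tour with parameters $r,\rho,m$ as in the proof of Claim~\ref{cl-rigid}. The first two replacements in that proof turn it into a cycle of $G$ of length at least
\[
|V(C)|-r+2\rho+m\ge|V(C)|+\rho+m.
\]
Hence $M(T)$ is rigid. By Lemma~\ref{lem-closed},
\begin{equation}\label{eq-both}
\text{both $x$ and $w$ are active in every tour of $M(T)$ other than $C$.}
\end{equation}

\begin{claim}\label{cl-four}
Some transversal avoids $N_C(\{x,w\})$.
\end{claim}

Take any transversal $T_0$ and a tour $C_0\ne C$ of $M(T_0)$, and put $D=D(C_0)$. Then $D\subseteq T_0$, so $D$ avoids $N_C(\{w\})$. It also avoids $N_C(\{x\})$, because a hub adjacent to $x$ on $C$ is an end of the fixed edge.

Let $Y$ be the union of the classes disjoint from $D$. By Observation~\ref{obs-tour}(2), $C_0$ contains no spoke $e_v$ with $v\in Y$. By Observation~\ref{obs-tour}(3) and \eqref{eq-both}, it follows that $Y$ contains no vertex of $N_C(D)$, at most one vertex of $N_C(\{x\})$, and at most one vertex of $N_C(\{w\})$. So we can apply Lemma~\ref{lem-IT} to the linear forest $C[Y]$ and the set $Y\cap N_C(\{x,w\})$. Adding $D$ to the resulting independent set gives the required transversal. This proves Claim~\ref{cl-four}.

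\medskip
Let $T$ be a transversal as in Claim~\ref{cl-four}. Then $M(T)$ has no fixed edge. Let $w_1,w_2$ be the neighbors of $w$ on $C$. By Observation~\ref{obs-tour}(1), for $i=1,2$ there is a tour $C_i\ne C$ containing the edge $ww_{3-i}$. Since $w$ is active in $C_i$, this tour omits $ww_i$, and so it contains the spoke $e_{w_i}$. Put
\[
B=D(C_1)\cup D(C_2)\cup\{w\}.
\]
The only special hub in $B$ is $w$. Every $v\in N_C(B)$ is a non-hub, and $e_v$ is a spoke of $C_1$ or $C_2$. By Observation~\ref{obs-tour}(2), this spoke ends in $B\cup\{x\}$, and it ends at $x$ only if $v=x'$. Hence $B$ is closed, contrary to Lemma~\ref{lem-closed}. This completes the proof of Theorem~\ref{thm-cycle}.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AG}
B.~R. Alspach and C.~D. Godsil (Eds.), Cycles in Graphs, \emph{Ann. Discrete Math.}, \textbf{27} (1985) 461--468.

\bibitem{Birmele}
E.~Birmel\'e, Every longest circuit of a $3$-connected, $K_{3,3}$-minor free graph has a chord, \emph{J. Graph Theory}, \textbf{58} (2008) 293--298.

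\bibitem{CT}
K.~Cameron and C.~Thomassen, Cycles containing all the odd-degree vertices, \emph{J. Combin. Theory Ser. B}, \textbf{143} (2020) 219--225.

\bibitem{DZ}
R.~Du and X.~Zhan, The ST conjecture on longest paths and its revised version, arXiv:2612.21926, 2026.

\bibitem{FS}
H.~Fleischner and M.~Stiebitz, A solution to a colouring problem of P.~Erd\H{o}s, \emph{Discrete Math.}, \textbf{101} (1992) 39--48.

\bibitem{Harvey}
D.~J. Harvey, A cycle of maximum order in a graph of high minimum degree has a chord, \emph{Electron. J. Combin.}, \textbf{24}(4) (2017) \#P4.33.

\bibitem{LL}
C.~Li and F.~Liu, Bound vertices of longest paths between two vertices in cubic graphs, arXiv:2406.07942, 2024.

\bibitem{Thomason}
A.~G. Thomason, Hamiltonian cycles and uniquely edge colourable graphs, \emph{Ann. Discrete Math.}, \textbf{3} (1978) 259--268.

\bibitem{T97}
C.~Thomassen, Chords of longest cycles in cubic graphs, \emph{J. Combin. Theory Ser. B}, \textbf{71} (1997) 211--214.

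\bibitem{T18}
C.~Thomassen, Chords in longest cycles, \emph{J. Combin. Theory Ser. B}, \textbf{129} (2018) 148--157.

\bibitem{WZ}
H.~Wu and S.~Zhang, Chords of longest cycles passing through a specified small set, arXiv:2502.10657, 2025.

\bibitem{Zhan}
X.~Zhan, A conjecture generalizing Thomassen's chord conjecture in graph theory, \emph{Bull. Iranian Math. Soc.}, \textbf{50} (2024) Paper No.~69.

\bibitem{Zhang}
C.~Q. Zhang, Longest cycles and their chords, \emph{J. Graph Theory}, \textbf{11} (1987) 521--529.

\end{thebibliography}
\end{document}
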